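\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\RP}{\mathbf{RP}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\id}{id}

\title[Distality and weak equicontinuity]{Distality and weak equicontinuity for actions of arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a minimal action of an arbitrary infinite discrete group $G$ on a compact metric space $X$, we show that $(X,G)$ is distal if and only if it is pairwise IP$^*$-equicontinuous if and only if each idempotent of its enveloping semigroup is continuous; that $(X,G)$ is pairwise central$^*$-equicontinuous if and only if it is a factor of the product of a minimal proximal system and a minimal distal system; and that $(X,G)$ is pairwise FIP$^*$-equicontinuous if and only if its regionally proximal relation of order $\infty$ is trivial. This answers a question of Li and Yang. Their hypothesis of an invariant measure can always be removed, while for a countable group their central$^*$ criterion for distality holds unconditionally exactly when the group is strongly amenable.
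\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper $G$ is an infinite discrete group, and a \emph{(topological dynamical) system} $(X,G)$ is an action of $G$ by homeomorphisms on a compact metric space $(X,d)$. Two points $x,y$ are \emph{proximal} if $\inf_{g\in G}d(gx,gy)=0$. The system is \emph{distal} if this happens only for $x=y$, \emph{proximal} if it happens for all $x,y$, and \emph{minimal} if all orbits are dense.

Distality is strictly weaker than equicontinuity, and it has several classical descriptions. Ellis \cite{E58} proved that a system is distal exactly when its enveloping semigroup $E(X,G)$ is a group. Furstenberg described minimal distal systems as towers of isometric extensions \cite{F63}, and distal points as the points that recur along IP$^*$-sets, or equivalently along central$^*$-sets \cite{F81}. For a single transformation, Ye and Yu \cite[Theorem C]{YY18} showed that a minimal system separates nearby points along IP-sets exactly when it is not an almost one-to-one extension of its maximal distal factor. Building on this, Li and Yang \cite{LY21} recognized distality as a weak form of equicontinuity.

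Their notion is the following. Let $\mathcal F$ be one of the families IP$^*$, central$^*$ and FIP$^*$ of subsets of $G$ (see Section~\ref{sec:pre}). A point $x\in X$ is \emph{pairwise $\mathcal F$-equicontinuous} if for every $\eps>0$ it has a neighborhood $U$ such that
\[
\{g\in G\colon d(gy,gz)<\eps\}\in\mathcal F\qquad\text{for all } y,z\in U.
\]
The system is \emph{pairwise $\mathcal F$-equicontinuous} if all its points are. In \cite[Theorem 1.1]{LY23} Li and Yang proved that a minimal system $(X,G)$ is distal if and only if it is pairwise IP$^*$-equicontinuous, provided that it has an invariant measure or that the minimal points are dense in $X\times X$. Under the second hypothesis they also showed that central$^*$ may replace IP$^*$. Both hypotheses are automatic for abelian groups, and they asked whether the hypotheses can be removed in general. We know of no earlier answer.

Our first theorem gives a positive answer for IP$^*$-sets, and says more. Pairwise IP$^*$-equicontinuity means that the idempotents of $E(X,G)$ form an equicontinuous family (Lemma~\ref{lem:translate}), and it turns out to be enough that each of them is continuous. We write $S_d[x]$ for the fiber through $x$ of the map onto the maximal distal factor.

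\begin{thm}\label{thm:main1}
Let $(X,G)$ be a minimal system.
\begin{enumerate}
\item $(X,G)$ is distal if and only if it is pairwise IP$^*$-equicontinuous if and only if every idempotent of $E(X,G)$ is continuous.
\item A point $x\in X$ is pairwise IP$^*$-equicontinuous if and only if $S_d[x]=\{x\}$.
\end{enumerate}
\end{thm}

Part (2) was known in the presence of an invariant measure \cite[Proposition 3.14]{LY23}. It extends the theorem of Ye and Yu to all groups (Corollary~\ref{cor:sensitive}). Part (1) is a distal counterpart of the classical fact that a minimal system is equicontinuous when \emph{all} elements of $E(X,G)$ are continuous \cite{A88,EN89}. The criterion by continuous idempotents remains true without metrizability (Corollary~\ref{cor:hausdorff}).

For central$^*$-sets the answer is negative, and we determine all the counterexamples.

\begin{thm}\label{thm:main2}
For a minimal system $(X,G)$ the following are equivalent:
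\begin{enumerate}
\item $(X,G)$ is pairwise central$^*$-equicontinuous;
\item every minimal idempotent of $E(X,G)$ is continuous;
\item $(X,G)$ is a factor of $(Z\times Y,G)$ for some minimal proximal system $(Z,G)$ and some minimal distal system $(Y,G)$.
\end{enumerate}
\end{thm}

Together with a theorem of Frisch, Tamuz and Vahidi Ferdowsi \cite{FTV19}, this identifies the countable groups for which pairwise central$^*$-equicontinuity characterizes minimal distal systems (Corollary~\ref{cor:groups}). Among finitely generated groups they are exactly the virtually nilpotent ones.

\medskip

The regionally proximal relations $\RP^{[k]}$ of Host, Kra and Maass \cite{HKM10} detect inverse limits of nilsystems among minimal $\bbz$-systems; see also \cite{SY12,DDMSY13}. Their connection with recurrence along FIP$^*$-sets is due to Huang, Shao and Ye \cite{HSY16} and to Bergelson and Leibman \cite{BL18}. Recently \'Alvarez \cite{Al26} extended several of the recurrence characterizations in \cite{HSY16} to other groups under additional assumptions. For minimal actions of abelian groups, Li and Yang \cite[Theorems 1.2 and 5.7]{LY23} showed that pairwise FIP$^*$-equicontinuity amounts to triviality of $\RP^{[\infty]}=\bigcap_k\RP^{[k]}$. Theorem~\ref{thm:main1} allows us to drop commutativity. We use the definition of $\RP^{[k]}$ for general groups given in \cite{LY23}, which is recalled in Section~\ref{sec:fip}, and we call a system \emph{of order $\infty$} if $\RP^{[\infty]}$ is the diagonal.

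\begin{thm}\label{thm:main3}
Let $(X,G)$ be a minimal system.
\begin{enumerate}
\item $(X,G)$ is of order $\infty$ if and only if it is pairwise FIP$^*$-equicontinuous if and only if all its points are FIP$^*$-recurrent.
\item A point $x\in X$ is pairwise FIP$^*$-equicontinuous if and only if $\RP^{[\infty]}[x]=\{x\}$.
\end{enumerate}
\end{thm}

The proofs in \cite{LY23} rest on Poincar\'e recurrence and on the structure theorem for minimal systems. Neither is used for Theorems~\ref{thm:main1} and~\ref{thm:main2}. Instead, we view the minimal idempotents as sections of the map onto the maximal distal factor. Under conjugation these sections form a minimal proximal system, which is the system $Z$ of Theorem~\ref{thm:main2}. A covering argument produces discontinuous idempotents on every nontrivial minimal proximal system, so $Z$ must be a point in the situation of Theorem~\ref{thm:main1}.

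Section~\ref{sec:pre} collects definitions and known facts. In Section~\ref{sec:sections} we construct the system of sections. Theorems~\ref{thm:main1}, \ref{thm:main2} and~\ref{thm:main3} are proved, with their consequences, in Sections~\ref{sec:ip}, \ref{sec:central} and~\ref{sec:fip} respectively.

\section{Preliminaries}\label{sec:pre}

\subsection{Minimal systems and the maximal distal factor}
We refer to \cite{A88} for the facts in this subsection. Let $(X,G)$ be a system. We write $B(x,\eps)$ for an open ball, $\Delta$ for the diagonal of $X\times X$, and $N(x,U)=\{g\in G\colon gx\in U\}$. For a relation $R$ we put $R[x]=\{y\colon (x,y)\in R\}$. A point is \emph{minimal} if its orbit closure is a minimal system.

The set of proximal pairs is denoted by $P$. A proximal pair which is a minimal point of $X\times X$ lies in $\Delta$. If all minimal subsets of a closed invariant set $R\subset X\times X$ lie in $\Delta$, then $R\subset P$, since every orbit closure contains a minimal set.

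Let $S_d$ be the smallest closed invariant equivalence relation containing $P$. Then $X_d=X/S_d$ is the maximal distal factor, and $\pi\colon X\to X_d$ will always denote the quotient map. If $P$ is closed, then it is an equivalence relation \cite[Corollary 6.11]{A88}, and so $S_d=P$. The map $\pi$ is \emph{almost one-to-one} if $S_d[x]=\{x\}$ for a residual set of points $x$.

A factor map between minimal systems is \emph{semi-open}: images of nonempty open sets have nonempty interior \cite[Theorem 1.15]{A88}. Hence preimages of dense $G_\delta$ sets are dense $G_\delta$ sets. Applying this to the two coordinate projections gives the following.

\begin{lem}\label{lem:generic-pair}
Let $(X,G)$ be minimal and let $C\subset X$ be a dense $G_\delta$ set. Then every minimal subset of $X\times X$ meets $C\times C$.
\end{lem}

\subsection{Ultrafilters and idempotents}
Let $\beta G$ be the compact right topological semigroup of ultrafilters on $G$. An action of $G$ on a compact Hausdorff space $X$ extends to $\beta G$ by $px=\lim_{g\to p}gx$. We have $(pq)x=p(qx)$, the map $p\mapsto px$ is continuous, and continuous equivariant maps commute with every $p$. The maps $x\mapsto px$ form the \emph{enveloping semigroup} $E(X,G)$. An idempotent is \emph{minimal} if it lies in a minimal left ideal. The (minimal) idempotents of $E(X,G)$ are precisely the maps induced by the (minimal) idempotents of $\beta G$, so from now on idempotents are taken in $\beta G$. The next lemma is standard; see \cite[Chapters 3, 5 and 6]{A88} and \cite[Chapters 1, 2 and 19]{HS12}.

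\begin{lem}\label{lem:standard}
Let $G$ act on a compact Hausdorff space $X$.
\begin{enumerate}
\item Every left ideal of $\beta G$ contains a minimal left ideal. Every minimal left ideal is a union of groups. The union of all minimal left ideals is a two-sided ideal.
\item If $u$ is a minimal idempotent, then every minimal left ideal contains an idempotent $r$ with $ur=r$ and $ru=u$.
\item A point $x$ is minimal if and only if $ux=x$ for some minimal idempotent $u$.
\item A pair $(x,y)$ is proximal if and only if $px=py$ for some $p\in\beta G$. In that case $px=py$ for all $p$ in some minimal left ideal.
\item The action is distal if and only if every idempotent acts as the identity. In that case every $p\in\beta G$ acts bijectively.
\end{enumerate}
\end{lem}

By (3), a minimal idempotent $u$ acts on a proximal system as a constant map, because each pair $(ux,uy)$ is both minimal and proximal. We also record a simple consequence of (1).

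\begin{lem}\label{lem:acts-as}
If $q$ lies in a minimal left ideal and $q(qx)=qx$ for all $x\in X$, then $q$ acts on $X$ in the same way as some minimal idempotent.
\end{lem}
\begin{proof}
The element $q$ belongs to a group whose identity $w$ is a minimal idempotent. If $q'$ is its inverse there, then $qx=q'qqx=q'qx=wx$.
\end{proof}

\subsection{Families of subsets and weak equicontinuity}
For a finite or infinite sequence $\{p_i\}$ in $G$, let $FP(\{p_i\})$ be the set of all products $p_{i_1}\cdots p_{i_l}$ with $l\ge1$ and $i_1<\dots<i_l$. A subset of $G$ is an \emph{IP-set} if it contains some $FP(\{p_i\}_{i=1}^\infty)$, an \emph{IP$_r$-set} if it contains some $FP(\{p_i\}_{i=1}^r)$, and an \emph{FIP-set} if it is an IP$_r$-set for all $r\in\bbn$.

The IP-sets are exactly the members of idempotents. More precisely, for every sequence $\{p_i\}_{i=1}^\infty$ there is an idempotent containing $FP(\{p_i\}_{i=n}^\infty)$ for all $n$ \cite[Lemma 5.11 and Theorem 5.12]{HS12}. A set is \emph{central} if it is a member of a minimal idempotent; see \cite[Theorem 19.27]{HS12} for the equivalence with Furstenberg's dynamical definition.

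A star denotes the dual family. For example, an IP$^*$-set is a set that meets all IP-sets. Thus a set is IP$^*$ (central$^*$) if and only if it belongs to all (minimal) idempotents. A point $x$ is \emph{FIP$^*$-recurrent} if $N(x,U)$ is an FIP$^*$-set for each neighborhood $U$ of $x$.

A family of maps into $X$ is \emph{equicontinuous at a point} if for every $\eps>0$ the point has a neighborhood whose image under each map of the family has diameter at most $\eps$. Such points form a $G_\delta$ set, whether or not the maps are continuous.

\begin{lem}\label{lem:translate}
A point $x$ of a system $(X,G)$ is pairwise IP$^*$-equicontinuous (pairwise central$^*$-equicontinuous) if and only if the family of all idempotents (all minimal idempotents) is equicontinuous at $x$.
\end{lem}
\begin{proof}
Let $F=\{g\colon d(gy,gz)<\eps\}$ and $v\in\beta G$. If $F\in v$, then $d(vy,vz)\le\eps$. If $d(vy,vz)<\eps$, then $F\in v$. Now let $v$ range over the (minimal) idempotents.
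\end{proof}

For IP$^*$ and FIP$^*$ the next lemma is \cite[Lemmas 3.8 and 5.8]{LY23}, and the same argument covers central$^*$.

\begin{lem}\label{lem:residual}
Let $(X,G)$ be minimal and let $\mathcal F$ be IP$^*$, central$^*$ or FIP$^*$. The set of pairwise $\mathcal F$-equicontinuous points is either empty or a dense $G_\delta$ set.
\end{lem}
\begin{proof}
For fixed $\eps$ the defining condition on $x$ is open, so the set is $G_\delta$. Given $h\in G$ and $\eps>0$, choose $\eps'>0$ such that $d(a,b)<\eps'$ implies $d(ha,hb)<\eps$. Then
\[
\{g\colon d(ghy,ghz)<\eps\}\supset h\{g\colon d(gy,gz)<\eps'\}h^{-1}.
\]
Since $\mathcal F$ is preserved by automorphisms of $G$, the set is invariant. It is therefore dense if it is nonempty.
\end{proof}

Finally, we need the following case of Namioka's joint continuity theorem, a familiar tool in the study of enveloping semigroups.

\begin{thm}[\cite{N74}]\label{thm:namioka}
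Let $K$ be a compact Hausdorff space, $X$ a compact metric space and $f\colon K\times X\to X$ a separately continuous map. Then there is a dense $G_\delta$ set $C\subset X$ such that $f$ is jointly continuous at each point of $K\times C$. In particular, $\{f(k,\cdot)\colon k\in K\}$ is equicontinuous at each point of $C$.
\end{thm}

\section{Minimal idempotents and the maximal distal factor}\label{sec:sections}

In this section we show that mild regularity of the minimal idempotents forces the proximal relation to be closed. We then assemble the minimal idempotents into a proximal system.

\subsection{Closedness of the proximal relation}

\begin{lem}\label{lem:P-closed}
Let $(X,G)$ be minimal and let $R\subset\beta G$ be equicontinuous at a dense set of points of $X$. Suppose that for each $(x,y)\in P$ there is $r\in R$ with $rx=ry$. Then $P$ is closed.
\end{lem}
\begin{proof}
Let $M$ be a minimal subset of the closed invariant set $\overline P$. By Lemma~\ref{lem:generic-pair} there is $(x,y)\in M$ such that $R$ is equicontinuous at both $x$ and $y$. Take $(x_n,y_n)\in P$ converging to $(x,y)$, and $r_n\in R$ with $r_nx_n=r_ny_n$. Then
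\[
d(r_nx,r_ny)\le d(r_nx,r_nx_n)+d(r_ny_n,r_ny)\longrightarrow0.
\]
As $(r_nx,r_ny)\in M$, the set $M$ meets $\Delta$, and so $M\subset\Delta$. It follows that $\overline P\subset P$.
\end{proof}

\begin{lem}\label{lem:J}
Let $(X,G)$ be a minimal system in which $P$ is closed, and put
\[
J=\{p\in\beta G\colon \pi(px)=\pi(x)\text{ for all }x\in X,\ \ px=py\text{ for all }(x,y)\in P\}.
\]
Then $J$ is closed and contains every minimal idempotent. Each element of $J$ acts on $X$ in the same way as some minimal idempotent.
\end{lem}
\begin{proof}
The conditions defining $J$ are closed. Let $u$ be a minimal idempotent. Since $X_d$ is distal, $\pi(ux)=u\pi(x)=\pi(x)$. If $(x,y)\in P$, then $(ux,uy)$ is a minimal point of the closed invariant set $P$, so $ux=uy$. Hence $u\in J$.

Let $p\in J$ and $x\in X$. The pairs $(px,x)$ and $(ux,x)$ lie in $S_d=P$. Therefore $p(px)=px$ and $p(ux)=px$. Thus $pu$ acts in the same way as $p$, and Lemma~\ref{lem:acts-as} applies to $q=pu$.
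\end{proof}

The minimal idempotents need not form a closed set, so Namioka's theorem cannot be applied to them directly. We apply it twice, to two closed sets.

\begin{prop}\label{prop:cont-to-eq}
Let $(X,G)$ be minimal. If every minimal idempotent acts continuously on $X$, then $X$ has a pairwise central$^*$-equicontinuous point.
\end{prop}
\begin{proof}
Fix a minimal idempotent $u$. The set $A=uX$ is compact and is fixed pointwise by $u$. Hence
\[
R=\{p\in\beta G\colon pX\subset A,\ \ pa=a\text{ for all }a\in A\}
\]
is closed. If $p\in R$, then $p(px)=px$ and $u(px)=px$ for all $x$. By Lemma~\ref{lem:acts-as} with $q=up$, the element $p$ acts as a minimal idempotent, and so it acts continuously. By Theorem~\ref{thm:namioka}, $R$ is equicontinuous at a dense set of points.

Let $(x,y)\in P$. By Lemma~\ref{lem:standard}(4) and (2), there is $r\in\beta G$ with $rx=ry$, $ur=r$ and $ru=u$. The last two identities give $r\in R$. By Lemma~\ref{lem:P-closed}, $P$ is closed.

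Now Lemma~\ref{lem:J} shows that the closed set $J$ consists of elements acting continuously and contains all minimal idempotents. Theorem~\ref{thm:namioka} with $K=J$, together with Lemma~\ref{lem:translate}, completes the proof.
\end{proof}

\subsection{The system of sections}\label{subsec:sections}
Throughout this subsection we assume that
\begin{equation}\label{eq:standing}
(X,G)\text{ is minimal and has a pairwise central$^*$-equicontinuous point.}
\end{equation}
By Lemmas~\ref{lem:translate} and~\ref{lem:residual}, the family of minimal idempotents is equicontinuous at a dense set of points. Every proximal pair is collapsed by a member of this family, so $P$ is closed by Lemma~\ref{lem:P-closed}.

Write $Y=X_d=X/P$. By Lemma~\ref{lem:J}, each minimal idempotent $u$ determines a map $s_u\colon Y\to X$ with
\[
ux=s_u(\pi(x))\quad (x\in X),\qquad \pi\circ s_u=\id_Y .
\]
Let $S\subset X^Y$ be the set of all these maps, with the topology of pointwise convergence. By Lemma~\ref{lem:J} it is a continuous image of $J$, so it is compact. By Lemma~\ref{lem:standard}(3),
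\begin{equation}\label{eq:fiber}
\pi^{-1}(y)=\{s(y)\colon s\in S\}\qquad(y\in Y).
\end{equation}
Define $(g\cdot s)(y)=g\,s(g^{-1}y)$. Since $g\cdot s_u=s_{gug^{-1}}$, this is an action of $G$ by homeomorphisms of the compact Hausdorff space $S$. Its extension to $\beta G$ is written $p\cdot s$. Let $Y_0$ be the set of points of $Y$ at which the family $S$ is equicontinuous.

\begin{lem}\label{lem:Y0}
The set $Y_0$ is an invariant dense $G_\delta$ subset of $Y$. If $p\in\beta G$ and $y\in Y$ satisfy $py\in Y_0$, then
\begin{equation}\label{eq:commute}
(p\cdot s)(py)=p\bigl(s(y)\bigr)\qquad\text{for all }s\in S.
\end{equation}
\end{lem}
\begin{proof}
Let $O_n$ be the union of all open sets $V\subset Y$ such that $\diam s(V)\le 1/n$ for every $s\in S$. Then $Y_0=\bigcap_nO_n$. Let $W\subset Y$ be open and nonempty. There is a nonempty open set $U\subset\pi^{-1}(W)$ with $\diam(uU)\le1/n$ for all minimal idempotents $u$. The set $V=\Int\pi(U)$ is nonempty by semi-openness, and $s_u(V)\subset uU$. Hence $V\subset W\cap O_n$. So each $O_n$ is open and dense, and $Y_0$ is a dense $G_\delta$ set.

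For $g\in G$ we have $(g\cdot s)(gy)=g\,s(y)$. As $g\cdot S=S$, this shows that $Y_0$ is invariant. Now let $g\to p$ in the same identity. The right side tends to $p(s(y))$. Since $gy\to py$ and $S$ is equicontinuous at $py$, the distance between $(g\cdot s)(gy)$ and $(g\cdot s)(py)$ tends to $0$. The latter point tends to $(p\cdot s)(py)$, which gives \eqref{eq:commute}.
\end{proof}

Let $Z=\{s|_{Y_0}\colon s\in S\}\subset X^{Y_0}$. The group acts on $Z$ by the same formula, and the restriction map $S\to Z$ is continuous and equivariant.

\begin{prop}\label{prop:Z}
The space $Z$ is compact and metrizable, and $(Z,G)$ is minimal and proximal. Each minimal idempotent $u$ maps all of $Z$ to $s_u|_{Y_0}$. For $y\in Y_0$, the evaluation
\[
\varphi_y\colon Z\to\pi^{-1}(y),\qquad \varphi_y(z)=z(y),
\]
is a continuous surjection, and $\varphi_y(v\cdot z)=v\varphi_y(z)$ for every $z\in Z$ and every idempotent $v$, minimal or not.
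\end{prop}
\begin{proof}
The space $Z$ is compact because $S$ is. Its elements are continuous on $Y_0$, so evaluation on a countable dense subset of $Y_0$ embeds $Z$ in a countable power of $X$. The map $\varphi_y$ is continuous, and it is onto by \eqref{eq:fiber}.

An idempotent $v$ fixes every point of the distal system $Y$. So \eqref{eq:commute} gives $(v\cdot z)(y)=v(z(y))$ for $y\in Y_0$, which is the last assertion. For a minimal idempotent $u$ this becomes
\[
(u\cdot z)(y)=s_u\bigl(\pi(z(y))\bigr)=s_u(y)\qquad(y\in Y_0).
\]
Thus $u$ is constant on $Z$, and $Z$ is proximal. Also, the orbit closure of any $z$ contains $s_u|_{Y_0}$ for every $u$, so it is all of $Z$.
\end{proof}

\section{\texorpdfstring{Pairwise IP$^*$-equicontinuity and distal systems}{Pairwise IP*-equicontinuity and distal systems}}\label{sec:ip}

We first construct discontinuous idempotents on proximal systems and transfer them to the fibers of $\pi$. Then we prove Theorem~\ref{thm:main1} and draw two consequences.

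\subsection{Discontinuous idempotents}
The second half of the next proof is the usual construction of an IP-set from nested open sets, as in \cite{F81} and \cite[Lemma 3.3]{LY23}. The Claim takes the place of Poincar\'e recurrence.

\begin{lem}\label{lem:proximal}
Let $(Z,G)$ be a minimal proximal system, $a\in Z$, $D\subset Z$ a nonempty countable set and $V\subset Z$ a nonempty open set. Then there are an idempotent $v$ and a point $z\in V$ such that $vz=z$ and $vD=\{a\}$.
\end{lem}
\begin{proof}
\noindent\textbf{Claim.} For every finite set $F\subset Z$ and all nonempty open sets $W,V'\subset Z$, there is $g\in G$ with $gF\subset W$ and $gV'\cap V'\neq\emptyset$.

\smallskip
By minimality there is a finite set $H\subset G$ with $\bigcup_{h\in H}hV'=Z$. A minimal idempotent $u$ is constant on $Z$, so $g_0uZ\subset W$ for some $g_0\in G$. As $HF$ is finite and $W$ is open, some $t\in G$ satisfies $tHF\subset W$. The sets $thV'$, $h\in H$, cover $Z$, so one of them meets $V'$. The corresponding element $g=th$ proves the Claim.

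\smallskip
Write $D=\{b_1,b_2,\dots\}$, with repetitions allowed. Let $W_1=B(a,1)$, and let $V_1\subset V$ be a nonempty open set of diameter less than $1$. Suppose that an open neighborhood $W_n$ of $a$ and a nonempty open set $V_n$ have been chosen. By the Claim there is $g_n\in G$ with
\[
g_n\{a,b_1,\dots,b_n\}\subset W_n,\qquad V_n\cap g_n^{-1}V_n\neq\emptyset .
\]
Put $W_{n+1}=W_n\cap g_n^{-1}W_n\cap B(a,\frac1{n+1})$, which is an open neighborhood of $a$. Choose a nonempty open set $V_{n+1}$ of diameter less than $\frac1{n+1}$ with $\overline{V_{n+1}}\subset V_n\cap g_n^{-1}V_n$. Then $\bigcap_n V_n=\bigcap_n\overline{V_n}$ consists of a single point $z\in V$.

Let $j\le n\le i_1<\dots<i_l$. We have $g_{i_l}b_j\in W_{i_l}$ and $g_{i_l}z\in V_{i_l}$. Moreover $g_iW_{i'}\subset W_i$ and $g_iV_{i'}\subset V_i$ whenever $i<i'$. Hence
\[
g_{i_1}\cdots g_{i_l}b_j\in W_{i_1}\subset W_n,\qquad g_{i_1}\cdots g_{i_l}z\in V_{i_1}\subset V_n .
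\]
Take an idempotent $v$ containing $FP(\{g_i\}_{i=n}^\infty)$ for all $n$. Then $vb_j\in\overline{W_n}$ for all $n\ge j$, and $vz\in\overline{V_n}$ for all $n$. So $vb_j=a$ and $vz=z$.
\end{proof}

\begin{prop}\label{prop:jump}
Assume \eqref{eq:standing}. If $x\in\pi^{-1}(Y_0)$ and $S_d[x]\neq\{x\}$, then $x$ is not pairwise IP$^*$-equicontinuous, and some idempotent acts discontinuously on $X$.
\end{prop}
\begin{proof}
Let $y=\pi(x)$, take $x'\in\pi^{-1}(y)\setminus\{x\}$, and put $\delta=\frac12d(x,x')$. Let $U\subset B(x,\delta)$ be any open neighborhood of $x$. Apply Lemma~\ref{lem:proximal} to the system $Z$ of Proposition~\ref{prop:Z}, with $a\in\varphi_y^{-1}(x')$, $V=\varphi_y^{-1}(U)$ and $D$ a countable dense set. Let $v$ and $z$ be the resulting idempotent and point, and choose $z_n\in D$ with $z_n\to z$.

The points $x_n=\varphi_y(z_n)$ converge to $x''=\varphi_y(z)\in U$. Since $\varphi_y$ commutes with $v$, we have $vx_n=x'$ and $vx''=x''$. Therefore
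\[
d(vx_n,vx'')=d(x',x'')>\delta\qquad\text{for all }n.
\]
So $v$ is discontinuous at $x''$, and $\diam(vU)>\delta$. As $U$ can be arbitrarily small, Lemma~\ref{lem:translate} shows that $x$ is not pairwise IP$^*$-equicontinuous.
\end{proof}

\subsection{\texorpdfstring{Pairwise IP$^*$-equicontinuous points}{Pairwise IP*-equicontinuous points}}
The following variant of \cite[Lemma 3.2]{LY23} lets us pass from one trivial fiber to others.

\begin{lem}\label{lem:spread}
Assume \eqref{eq:standing}, and suppose that $S_d[x_0]=\{x_0\}$ for some $x_0\in X$. If every minimal idempotent is continuous at $x$, then $S_d[x]=\{x\}$.
\end{lem}
\begin{proof}
Idempotents preserve the fibers of $\pi$, so they fix every point of the dense set $Gx_0$. Hence every minimal idempotent fixes $x$. Given $x'\in S_d[x]=P[x]$, take a minimal idempotent $u$ with $ux'=x'$. By Lemma~\ref{lem:J}, $x'=ux'=ux=x$.
\end{proof}

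\begin{proof}[Proof of Theorem~\ref{thm:main1}]
(1) On a distal system all idempotents act as the identity, so the system is pairwise IP$^*$-equicontinuous by Lemma~\ref{lem:translate}. By the same lemma, pairwise IP$^*$-equicontinuity implies that every idempotent is continuous.

Suppose that every idempotent is continuous. By Proposition~\ref{prop:cont-to-eq}, condition \eqref{eq:standing} holds. By Proposition~\ref{prop:jump}, the fibers of $\pi$ over the nonempty set $Y_0$ are singletons. By Lemma~\ref{lem:spread}, all fibers are singletons. So $X$ is distal.

(2) Suppose that $S_d[x]=\{x\}$, and let $\eps>0$. The set $V=X_d\setminus\pi(X\setminus B(x,\eps))$ is an open neighborhood of $\pi(x)$. The neighborhood $\pi^{-1}(V)$ of $x$ lies in $B(x,\eps)$, and each idempotent maps it into itself. By Lemma~\ref{lem:translate}, $x$ is pairwise IP$^*$-equicontinuous.

Conversely, let $x$ be pairwise IP$^*$-equicontinuous. Then \eqref{eq:standing} holds. By Lemma~\ref{lem:residual} the pairwise IP$^*$-equicontinuous points form a dense $G_\delta$ set, and $\pi^{-1}(Y_0)$ is also a dense $G_\delta$ set. Take $x_0$ in their intersection. Proposition~\ref{prop:jump} gives $S_d[x_0]=\{x_0\}$, and then Lemma~\ref{lem:spread} gives $S_d[x]=\{x\}$.
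\end{proof}

\subsection{Sensitivity and non-metrizable actions}
Following \cite{LY23}, call $(X,G)$ \emph{pairwise IP-sensitive} if for some $\delta>0$ every nonempty open set contains points $x_1,x_2$ for which $\{g\colon d(gx_1,gx_2)>\delta\}$ is an IP-set.

\begin{cor}\label{cor:sensitive}
A minimal system $(X,G)$ is pairwise IP-sensitive if and only if $\pi\colon X\to X_d$ is not almost one-to-one.
\end{cor}
\begin{proof}
By \cite[Theorem 3.11]{LY23}, a minimal system is pairwise IP-sensitive or has a residual set of pairwise IP$^*$-equicontinuous points. These alternatives clearly exclude each other. By Theorem~\ref{thm:main1}(2), the second holds exactly when $\pi$ is almost one-to-one.
\end{proof}

The next proof uses Ellis's method \cite{E78} of passing to a countable subgroup and a metrizable quotient.

\begin{cor}\label{cor:hausdorff}
An action of $G$ on a compact Hausdorff space $X$ is distal if and only if its minimal points are dense and every idempotent of $E(X,G)$ is continuous.
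\end{cor}
\begin{proof}
Necessity follows from Lemma~\ref{lem:standard}(3) and (5). For sufficiency it is enough to show that every minimal subset is distal, since then each idempotent is continuous and fixes a dense set. So assume that $X$ is minimal and, for a contradiction, that $(x,x')$ is a proximal pair with $x\neq x'$.

We construct increasing sequences of countable sets $\mathcal A_n\subset C(X,[0,1])$ and of countably infinite subgroups $H_n\subset G$. Let $\mathcal A_0$ consist of one function separating $x$ and $x'$. Given $\mathcal A_n$, let $\theta_n\colon X\to[0,1]^{\mathcal A_n}$ be the evaluation map. Choose $H_n$, containing the earlier subgroups, such that
\begin{enumerate}
\item[(a)] $H_n\theta_n^{-1}(V)=X$ for every nonempty open subset $V$ of $\theta_n(X)$;
\item[(b)] $\inf_{h\in H_n}\max_{f\in\mathcal B}|f(hx)-f(hx')|=0$ for every nonempty finite $\mathcal B\subset\mathcal A_n$.
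\end{enumerate}
Countably many group elements suffice, because $\mathcal A_n$ is countable and $\theta_n(X)$ has a countable base. Put $\mathcal A_{n+1}=\{f\circ h\colon f\in\mathcal A_n,\ h\in H_n\}$.

Let $\mathcal A=\bigcup_n\mathcal A_n$ and $H=\bigcup_nH_n$, and let $\theta\colon X\to[0,1]^{\mathcal A}$ be the evaluation map. As $\mathcal A$ is $H$-invariant, $H$ acts on the compact metrizable space $X'=\theta(X)$ so that $\theta$ is equivariant. By (a), $(X',H)$ is minimal. By (b), the distinct points $\theta(x)$ and $\theta(x')$ are proximal. An idempotent of $\beta H\subset\beta G$ is continuous on $X$ and commutes with the quotient map $\theta$, so it is continuous on $X'$. This contradicts Theorem~\ref{thm:main1}(1).
\end{proof}

\begin{rem}
Density of minimal points cannot be omitted. For the translation action of $\bbz$ on its one-point compactification, the only idempotent maps in the enveloping semigroup are the identity and the constant map $\infty$. This system is pairwise IP$^*$-equicontinuous and is not distal.
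\end{rem}

\section{\texorpdfstring{Pairwise central$^*$-equicontinuity and proximal systems}{Pairwise central*-equicontinuity and proximal systems}}\label{sec:central}

In this section we prove Theorem~\ref{thm:main2} and decide when pairwise central$^*$-equicontinuity implies distality.

\subsection{\texorpdfstring{The structure of pairwise central$^*$-equicontinuous systems}{The structure of pairwise central*-equicontinuous systems}}
The factor map in Theorem~\ref{thm:main2} will be the evaluation of sections. The main point is its joint continuity.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
(1)$\Rightarrow$(2) This follows from Lemma~\ref{lem:translate}.

(2)$\Rightarrow$(3) By Proposition~\ref{prop:cont-to-eq} we may use the notation and results of Subsection~\ref{subsec:sections}. Each $s\in S$ is continuous on $Y$, because $s\circ\pi$ is continuous and $\pi$ is a quotient map. As $Y_0$ is dense, the restriction map $S\to Z$ is injective, and hence a conjugacy. By Proposition~\ref{prop:Z}, $(S,G)$ is a metrizable minimal proximal system, and $u\cdot s=s_u$ for all $s\in S$ and all minimal idempotents $u$. Define
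\[
\Phi\colon S\times Y\to X,\qquad\Phi(s,y)=s(y).
\]
This map is equivariant, and it is onto by \eqref{eq:fiber}. We claim that
\begin{equation}\label{eq:Phi}
\Phi(p\cdot s,py)=p\Phi(s,y)\qquad(p\in\beta G,\ s\in S,\ y\in Y).
\end{equation}
Write $s=s_u$. By Lemma~\ref{lem:standard}(1) there is a minimal idempotent $w$ with $wpu=pu$. For every $y\in Y$ the point $p(s(y))$ lies in $puX$, so it is fixed by $w$. It also lies over $py$. Thus
\[
p(s(y))=s_w(py)\qquad(y\in Y).
\]
Since $p$ maps $Y$ onto $Y$, comparison with \eqref{eq:commute} shows that $p\cdot s$ and $s_w$ agree on $Y_0$. Both belong to $S$, so they are equal. This proves \eqref{eq:Phi}.

Fix $(s_0,y_0)\in S\times Y$ and consider the continuous map
\[
\rho\colon\beta G\to S\times Y,\qquad\rho(p)=(p\cdot s_0,py_0).
\]
It is onto: given $(s_u,y)$, choose $p$ with $py_0=y$, and then $\rho(up)=(s_u,y)$. Hence $\rho$ is a quotient map. By \eqref{eq:Phi}, $\Phi(\rho(p))=p\Phi(s_0,y_0)$, which is continuous in $p$. So $\Phi$ is continuous, and it is the required factor map.

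(3)$\Rightarrow$(1) Let $\Phi\colon Z\times Y\to X$ be a factor map as in (3). A minimal idempotent $u$ has a constant value $z_u$ on $Z$ and is the identity on $Y$. Therefore
\[
u\Phi(z,y)=\Phi(z_u,y).
\]
By Lemma~\ref{lem:standard}(3), every point of $Z$ has the form $z_u$. It follows that $\Phi(z',y)$ depends only on $z'$ and on $\Phi(z,y)$. So there is a well-defined map
\[
\Psi\colon Z\times X\to X,\qquad \Psi(z',\Phi(z,y))=\Phi(z',y).
\]
It is continuous because $\id_Z\times\Phi$ is a quotient map, and hence it is uniformly continuous. Since $ux=\Psi(z_u,x)$, the minimal idempotents form an equicontinuous family. Now apply Lemma~\ref{lem:translate}.
\end{proof}

\begin{rem}
The words ``a factor of'' are needed in Theorem~\ref{thm:main2}. Let $(B,H)$ be a nontrivial minimal proximal system, for instance the free group of rank two acting on its boundary. Let $G=(H\times H)\rtimes\bbz/2\bbz$, where the involution $\sigma$ exchanges the two copies of $H$. This group acts minimally on $X=B\times\{0,1\}$ by
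\[
(h_0,h_1)(b,i)=(h_ib,i),\qquad\sigma(b,i)=(b,1-i).
\]
The natural action on $B\times B$ is minimal and proximal, and $((b_0,b_1),i)\mapsto(b_i,i)$ is a factor map from $(B\times B)\times\{0,1\}$ onto $X$. So $X$ is pairwise central$^*$-equicontinuous, and it is not distal.

However, every proximal factor $Z'$ of $X$ is trivial. Indeed, a subgroup of finite index acts minimally on a minimal proximal system \cite[Chapter II]{G76}. Applied to $H\times H$, this shows that each $B\times\{i\}$ maps onto $Z'$. Then both copies of $H$ act trivially on $Z'$, and so $Z'$ is a point.
\end{rem}

\subsection{Strongly amenable groups}
A group is \emph{strongly amenable} \cite{G76} if all its minimal proximal actions on compact Hausdorff spaces are trivial. It is \emph{ICC} if it is nontrivial and every element other than the identity has infinitely many conjugates. By \cite[Theorem 1]{FTV19}, a countable group is strongly amenable if and only if it has no ICC quotient, and a finitely generated group is strongly amenable if and only if it is virtually nilpotent.

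\begin{cor}\label{cor:groups}
For a countably infinite group $G$ the following are equivalent:
\begin{enumerate}
\item every minimal pairwise central$^*$-equicontinuous system $(X,G)$ is distal;
\item $G$ is strongly amenable, that is, $G$ has no ICC quotient.
\end{enumerate}
\end{cor}
\begin{proof}
If $G$ is strongly amenable, then $Z$ is a point in Theorem~\ref{thm:main2}(3), and factors of distal systems are distal. Otherwise $G$ has a nontrivial minimal proximal action. For a nonconstant continuous real function $f$, its image under $z\mapsto(f(gz))_{g\in G}$ is a nontrivial metrizable minimal proximal system. This system is not distal, and it is pairwise central$^*$-equicontinuous by Theorem~\ref{thm:main2}.
\end{proof}

The group of finitely supported permutations of $\bbn$ is amenable and ICC. So even an invariant measure does not make a minimal pairwise central$^*$-equicontinuous system distal. On the positive side, we obtain a pointwise form of \cite[Theorem 1.1(2)]{LY23}.

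\begin{thm}
Let $(X,G)$ be minimal, and suppose that $G$ is strongly amenable or that the minimal points are dense in $X\times X$. Then a point $x$ is pairwise central$^*$-equicontinuous if and only if $S_d[x]=\{x\}$.
\end{thm}
\begin{proof}
If $S_d[x]=\{x\}$, use Theorem~\ref{thm:main1}(2) and the fact that IP$^*$-sets are central$^*$. Conversely, let $x$ be pairwise central$^*$-equicontinuous, so that \eqref{eq:standing} holds. By Lemma~\ref{lem:spread} it suffices to show that $\pi^{-1}(y)$ is a singleton for $y\in Y_0$. If $G$ is strongly amenable, this follows from Proposition~\ref{prop:Z}.

In the other case let $a,b\in\pi^{-1}(y)$, and take minimal points $(a_n,b_n)\to(a,b)$. Each $(a_n,b_n)$ is fixed by a minimal idempotent. So there is $s_n\in S$ with $a_n=s_n(\pi(a_n))$ and $b_n=s_n(\pi(b_n))$. Both $\pi(a_n)$ and $\pi(b_n)$ tend to $y$, where $S$ is equicontinuous. Hence $d(a_n,b_n)\to0$, and $a=b$.
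\end{proof}

\section{\texorpdfstring{Pairwise FIP$^*$-equicontinuity and regional proximality of order $\infty$}{Pairwise FIP*-equicontinuity and regional proximality of order infinity}}\label{sec:fip}

In this section we prove Theorem~\ref{thm:main3}. The argument in \cite{LY23} uses commutativity to obtain an invariant measure and to apply the results of \cite{SY12,HSY16} on $\RP^{[k]}$. Here Theorem~\ref{thm:main1} lets us use a measure on $X_d$ instead, and a category argument replaces those results.

\subsection{Regionally proximal relations and finite products}
As in \cite{LY23}, a pair $(x,y)$ belongs to $\RP^{[k]}$ if for every $\delta>0$ there are $x'\in B(x,\delta)$ and $y'\in B(y,\delta)$ such that $\{g\colon d(gx',gy')<\delta\}$ is an IP$_k$-set. This relation is closed. It is invariant because conjugates of IP$_k$-sets are IP$_k$-sets. It contains $P$ because each proximal pair is collapsed by an idempotent. The intersection $\RP^{[\infty]}=\bigcap_k\RP^{[k]}$ has the same three properties.

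For non-abelian groups, $\RP^{[k]}$ should not be confused with the relation $\mathbf{NRP}^{[k]}$ of Glasner, Gutman and Ye \cite{GGY18}, which can be nontrivial even for an equicontinuous system.

A set is FIP$^*$ if and only if it is IP$_r^*$ for some $r$, as one sees by passing to complements. We use the finite form of Hindman's finite unions theorem, which follows from the infinite form \cite[Section 5.2]{HS12} by compactness. It says that for all $k,c$ there is $r$ such that every $c$-coloring of the nonempty subsets of $\{1,\dots,r\}$ admits sets $\alpha_1,\dots,\alpha_k$, with $\max\alpha_i<\min\alpha_{i+1}$, all of whose nonempty unions have the same color. Coloring a set of indices according to the corresponding product gives the first statement below. The second follows by taking complements.

\begin{lem}\label{lem:ramsey}
For all $k,c\in\bbn$ there is $r\in\bbn$ such that, whenever $c$ sets cover an IP$_r$-set, one of them is an IP$_k$-set. For every $k$ there is $r$ such that the intersection of any two IP$_k^*$-sets is an IP$_r^*$-set.
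\end{lem}

The next lemma adapts the Claim in the proof of \cite[Proposition 5.6]{LY23}.

\begin{lem}\label{lem:recurrence}
Let $(X,G)$ be minimal, with $S_d[x_0]=\{x_0\}$ for some $x_0$. For every nonempty open set $U\subset X$ and every $k\in\bbn$, there is $r\in\bbn$ such that each IP$_r$-set contains a finite IP$_k$-set $A$ with
\[
U\cap\bigcap_{g\in A}g^{-1}U\neq\emptyset .
\]
\end{lem}
\begin{proof}
The open set $V=X_d\setminus\pi(X\setminus U)$ satisfies $\pi^{-1}(V)\subset U$, and it is nonempty because $U$ meets $Gx_0$. By Furstenberg's theorem \cite[Theorem 12.3]{F63}, the minimal distal system $X_d$ has an invariant Borel probability measure $\mu$. By minimality $a_0=\mu(V)>0$. For $j=1,\dots,k$ put $m_j=\lceil2/a_{j-1}\rceil$ and $a_j=m_j^{-2}$, and let $r=m_1+\dots+m_k$.

Given $p_1,\dots,p_r\in G$, cut this sequence into consecutive blocks of lengths $m_1,\dots,m_k$. Put $B_0=V$, and suppose that $\mu(B_{j-1})\ge a_{j-1}$. Let $t_i$ be the product of the first $i$ terms of the $j$-th block. Then
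\[
1\ge\mu\Bigl(\bigcup_{i=1}^{m_j}t_iB_{j-1}\Bigr)\ge 2-\sum_{i<l}\mu(t_iB_{j-1}\cap t_lB_{j-1}),
\]
so some term of the sum is at least $a_j$. For this term, $q_j=t_i^{-1}t_l$ is a product of consecutive terms of the $j$-th block. By invariance, $B_j=B_{j-1}\cap q_j^{-1}B_{j-1}$ has measure at least $a_j$.

The set $A=FP(\{q_j\}_{j=1}^k)$ lies in $FP(\{p_i\}_{i=1}^r)$. Since the $B_j$ decrease and $q_jB_j\subset B_{j-1}$, we have $gB_k\subset V$ for all $g\in A$. Thus the required intersection contains the nonempty set $\pi^{-1}(B_k)$.
\end{proof}

\begin{lem}\label{lem:RP=P}
Let $(X,G)$ be minimal. If the FIP$^*$-recurrent points form a residual set, then $\RP^{[\infty]}=P$.
\end{lem}
\begin{proof}
Write $N_\eps(y)=\{g\colon d(gy,y)\le\eps\}$, and let $C_{r,\eps}$ be the set of $y$ for which $N_\eps(y)$ is an IP$_r^*$-set. This set is closed, being an intersection over $(p_1,\dots,p_r)\in G^r$ of finite unions of closed sets. It increases with $r$, and $\bigcup_rC_{r,\eps}$ is residual. By the Baire category theorem, the open set $O_\eps=\bigcup_r\Int C_{r,\eps}$ is dense.

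Let $M$ be a minimal subset of $\RP^{[\infty]}$. By Lemma~\ref{lem:generic-pair} there is $(y,z)\in M$ with $y,z\in\bigcap_nO_{1/n}$. Fix $\eps=1/n$. Choose $r$ and $0<\delta<\eps$ with $B(y,\delta)\cup B(z,\delta)\subset C_{r,\eps}$. Choose $k$ such that the intersection of any two IP$_r^*$-sets is IP$_k^*$.

Since $(y,z)\in\RP^{[k]}$, there are $y'\in B(y,\delta)$ and $z'\in B(z,\delta)$ for which $\{g\colon d(gy',gz')<\delta\}$ is an IP$_k$-set. This set contains an element $g$ of $N_\eps(y')\cap N_\eps(z')$. The triangle inequality along $y,y',gy',gz',z',z$ gives $d(y,z)<5\eps$. As $n$ is arbitrary, $y=z$, and so $M\subset\Delta$. Hence $\RP^{[\infty]}\subset P$.
\end{proof}

\subsection{\texorpdfstring{Pairwise FIP$^*$-equicontinuous points}{Pairwise FIP*-equicontinuous points}}
Once Theorem~\ref{thm:main1} is available, the argument of \cite[Lemma 3.5 and Proposition 5.6]{LY23} gives the following.

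\begin{lem}\label{lem:fip-rec}
If $x$ is a pairwise FIP$^*$-equicontinuous point of a minimal system, then $S_d[x]=\{x\}$ and $x$ is FIP$^*$-recurrent.
\end{lem}
\begin{proof}
Every FIP$^*$-set is an IP$^*$-set, so $S_d[x]=\{x\}$ by Theorem~\ref{thm:main1}(2). In particular Lemma~\ref{lem:recurrence} applies.

If $x$ is not FIP$^*$-recurrent, then $F=\{g\colon d(gx,x)\ge2\eps\}$ is an FIP-set for some $\eps>0$. Take an open neighborhood $U_0\subset B(x,\eps)$ of $x$ such that $\{g\colon d(gx,gz)<\eps\}$ is FIP$^*$ for all $z\in U_0$. By Lemma~\ref{lem:recurrence} we can choose, for $k=1,2,\dots$, a finite IP$_k$-set $A_k\subset F$ and a nonempty open set $U_k$ with
\[
\overline{U_k}\subset U_{k-1}\cap\bigcap_{g\in A_k}g^{-1}U_{k-1}.
\]
Let $z\in\bigcap_kU_k$. For every $g$ in the FIP-set $\bigcup_kA_k$ we have $gz\in U_0$, and hence $d(gx,gz)>\eps$. This contradicts the choice of $U_0$.
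\end{proof}

\begin{lem}\label{lem:uniform}
Let $(X,G)$ be minimal and let $\RP^{[\infty]}[x]=\{x\}$. For every $\eps>0$ there are $\delta>0$ and $n\in\bbn$ such that $N(x',B(x,\eps))$ is an IP$_n^*$-set for all $x'\in B(x,\delta)$.
\end{lem}
\begin{proof}
Each minimal subset of $\RP^{[\infty]}$ projects onto $X$, so it contains $(x,x)$ and equals $\Delta$. Hence $\RP^{[\infty]}=P$. In particular $P$ is closed, so $S_d[x]=P[x]=\{x\}$ and Lemma~\ref{lem:recurrence} applies.

Let $K=X\setminus B(x,\eps)$, which we may assume to be nonempty. No pair $(x,y)$ with $y\in K$ lies in $\RP^{[\infty]}$. By compactness there are points $y_j\in K$, numbers $\delta_j>0$ and integers $k_j$, for $1\le j\le c$, such that the balls $U_j=B(y_j,\delta_j/2)$ cover $K$ and
\begin{equation}\label{eq:witness}
\{g\colon d(gx',gy')<\delta_j\}\text{ is not an IP$_{k_j}$-set for any }x'\in B(x,\delta_j),\ y'\in U_j.
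\end{equation}
Choose $r$ that works in Lemma~\ref{lem:recurrence} for all the pairs $(U_j,k_j)$. By Lemma~\ref{lem:ramsey}, choose $n$ such that among any $c$ sets covering an IP$_n$-set there is an IP$_r$-set. Put $\delta=\min_j\delta_j$.

Suppose that $x'\in B(x,\delta)$ and that $N(x',K)$ is an IP$_n$-set. Then some $N(x',U_j)$ is an IP$_r$-set. By Lemma~\ref{lem:recurrence} there are an IP$_{k_j}$-set $A\subset N(x',U_j)$ and a point $y'\in U_j$ with $Ay'\subset U_j$. So $d(gx',gy')<\delta_j$ for all $g\in A$, contrary to \eqref{eq:witness}. Thus the complement $N(x',B(x,\eps))$ of $N(x',K)$ is an IP$_n^*$-set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
We begin with (2). Let $x$ be pairwise FIP$^*$-equicontinuous. By Lemmas~\ref{lem:residual} and~\ref{lem:fip-rec}, the FIP$^*$-recurrent points form a residual set and $S_d[x]=\{x\}$. By Lemma~\ref{lem:RP=P}, $\RP^{[\infty]}[x]=P[x]=\{x\}$.

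Conversely, let $\RP^{[\infty]}[x]=\{x\}$ and $\eps>0$, and take $\delta$ from Lemma~\ref{lem:uniform}. For $y,z\in B(x,\delta)$, the set $N(y,B(x,\eps))\cap N(z,B(x,\eps))$ is FIP$^*$ by Lemma~\ref{lem:ramsey}, and $d(gy,gz)<2\eps$ on this set. So $x$ is pairwise FIP$^*$-equicontinuous.

The first equivalence in (1) follows from (2). By Lemma~\ref{lem:fip-rec}, all points of a minimal pairwise FIP$^*$-equicontinuous system are FIP$^*$-recurrent. Finally, suppose that all points are FIP$^*$-recurrent. Then $N(x,U)$ belongs to every idempotent whenever $U$ is a neighborhood of $x$. So all idempotents act as the identity, and $X$ is distal. Lemma~\ref{lem:RP=P} now gives $\RP^{[\infty]}=P=\Delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al26} A. \'Alvarez, \emph{On higher order regionally proximal relations and topological characteristic factors for group actions}, preprint (2026), arXiv:2605.02304.

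\bibitem{A88} J. Auslander, \emph{Minimal flows and their extensions}, North-Holland Mathematics Studies, vol. 153, North-Holland, Amsterdam, 1988.

\bibitem{BL18} V. Bergelson and A. Leibman, \emph{IP$_r^*$-recurrence and nilsystems}, Adv. Math. \textbf{339} (2018), 642--656.

\bibitem{DDMSY13} P. Dong, S. Donoso, A. Maass, S. Shao and X. Ye, \emph{Infinite-step nilsystems, independence and complexity}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 118--143.

\bibitem{E58} R. Ellis, \emph{Distal transformation groups}, Pacific J. Math. \textbf{8} (1958), 401--405.

\bibitem{E78} R. Ellis, \emph{The Furstenberg structure theorem}, Pacific J. Math. \textbf{76} (1978), 345--349.

\bibitem{EN89} R. Ellis and M. Nerurkar, \emph{Weakly almost periodic flows}, Trans. Amer. Math. Soc. \textbf{313} (1989), 103--119.

\bibitem{FTV19} J. Frisch, O. Tamuz and P. Vahidi Ferdowsi, \emph{Strong amenability and the infinite conjugacy class property}, Invent. Math. \textbf{218} (2019), 833--851.

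\bibitem{F63} H. Furstenberg, \emph{The structure of distal flows}, Amer. J. Math. \textbf{85} (1963), 477--515.

\bibitem{F81} H. Furstenberg, \emph{Recurrence in ergodic theory and combinatorial number theory}, Princeton University Press, Princeton, 1981.

\bibitem{G76} S. Glasner, \emph{Proximal flows}, Lecture Notes in Mathematics, vol. 517, Springer, Berlin, 1976.

\bibitem{GGY18} E. Glasner, Y. Gutman and X. Ye, \emph{Higher order regionally proximal equivalence relations for general minimal group actions}, Adv. Math. \textbf{333} (2018), 1004--1041.

\bibitem{HS12} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v{C}ech compactification}, 2nd ed., De Gruyter, Berlin, 2012.

\bibitem{HKM10} B. Host, B. Kra and A. Maass, \emph{Nilsequences and a structure theorem for topological dynamical systems}, Adv. Math. \textbf{224} (2010), 103--129.

\bibitem{HSY16} W. Huang, S. Shao and X. Ye, \emph{Nil Bohr-sets and almost automorphy of higher order}, Mem. Amer. Math. Soc. \textbf{241} (2016), no. 1143.

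\bibitem{LY21} J. Li and Y. Yang, \emph{On $n$-tuplewise IP-sensitivity and thick sensitivity}, arXiv:2108.01271 (2021).

\bibitem{LY23} J. Li and Y. Yang, \emph{Characterizations of distality via weak equicontinuity}, arXiv:2308.16519 (2023).

\bibitem{N74} I. Namioka, \emph{Separate continuity and joint continuity}, Pacific J. Math. \textbf{51} (1974), 515--531.

\bibitem{SY12} S. Shao and X. Ye, \emph{Regionally proximal relation of order $d$ is an equivalence one for minimal systems and a combinatorial consequence}, Adv. Math. \textbf{231} (2012), 1786--1817.

\bibitem{YY18} X. Ye and T. Yu, \emph{Sensitivity, proximal extension and higher order almost automorphy}, Trans. Amer. Math. Soc. \textbf{370} (2018), 3639--3662.

\end{thebibliography}

\end{document}
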